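\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ran}{ran}

\newcommand{\oP}{\overline{P}}
\newcommand{\oS}{\overline{S}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\htheta}{\widehat{\theta}}
\newcommand{\tDelta}{\widetilde{\Delta}}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}
\newcommand{\lV}{\lVert}
\newcommand{\rV}{\rVert}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
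\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Constant $Q^\prime$-curvature in all dimensions]{Contact forms with constant $Q^\prime$-curvature in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact embeddable pseudo-Einstein manifold of any dimension carries a contact form with constant $Q^\prime$-curvature whenever the kernel of the $P^\prime$-operator consists of constants and the total $Q^\prime$-curvature is not a positive integer multiple of that of the sphere. No positivity is assumed. When the total $Q^\prime$-curvature is less than that of the sphere, we allow any kernel and give a necessary and sufficient condition for existence. The main steps are to quantize the mass of concentrating solutions by means of contact vector fields, and to use the Reeb field to deform the equation past the values at which compactness can fail.
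\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The existence theory for metrics of constant $Q$-curvature on closed four-manifolds developed in two stages. Chang and Yang~\cite{ChangYang1995} found such metrics by minimization when the Paneitz operator is nonnegative, its kernel consists of constants, and the total $Q$-curvature is less than that of the sphere. Djadli and Malchiodi~\cite{DjadliMalchiodi2008} later removed the sign condition, and required of the total $Q$-curvature only that it not be a positive integer multiple of that of the sphere. Ndiaye~\cite{Ndiaye2007} extended their theorem to higher dimensions. This article carries out the second stage in CR geometry.

The relevant CR objects are the $P^\prime$-operator and the $Q^\prime$-curvature. They were introduced on spheres by Branson, Fontana and Morpurgo~\cite{BFM2013}, in dimension three by Case and Yang~\cite{CaseYang2013}, and in general by Hirachi~\cite{Hirachi2014}. Let $(M^{2n+1},T^{1,0},\theta)$ be a compact pseudo-Einstein manifold. We always take $M$ to be connected and strictly pseudoconvex, and we integrate with respect to $\theta\wedge d\theta^n$. Denote by $\mP$ the space of smooth real CR pluriharmonic functions. The operator $P^\prime\colon\mP\to C^\infty(M)$ kills constants and is formally self-adjoint on $\mP$; see~\cite{Hirachi2014,Marugame2018}. The pseudo-Einstein contact forms are the forms $\htheta=e^w\theta$ with $w\in\mP$, and
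\begin{equation}
\label{eqn:transformation}
e^{(n+1)w}\hQ^\prime = Q^\prime + P^\prime w \mod\mP^\perp .
\end{equation}
Hence $\int Q^\prime$ is a CR invariant. In the normalization of Section~\ref{sec:green}, its value on the standard sphere is
\[ \Lambda_n := 4(n!)^2(2\pi)^{n+1} , \]
so that $\Lambda_1=16\pi^2$. We write $\tau$ for the $L^2$-orthogonal projection onto the closure of $\mP$ and set $\oP^\prime:=\tau P^\prime$.

Given a positive function $F\in C^\infty(M)$, we look for $w\in\mP$ and $c\in\bR$ such that
\begin{equation}
\label{eqn:main}
P^\prime w + Q^\prime = cFe^{(n+1)w} \mod\mP^\perp .
\end{equation}
This says that $\hQ^\prime-cF$ is orthogonal to $\mP$ with respect to the volume form of $\htheta=e^w\theta$. When $F=1$ we say, as in~\cite{CHY2016}, that $\htheta$ has constant $Q^\prime$-curvature.

Case, Hsiao and Yang~\cite{CHY2016,CHY2019} solved~\eqref{eqn:main} with $F=1$ on embeddable manifolds under four assumptions: $n=1$, $\oP^\prime\geq0$, $\ker\oP^\prime=\bR$, and $\int Q^\prime<16\pi^2$. Their solution minimizes the functional
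\[ II[w] = \int_M w\,P^\prime w + 2\int_M Q^\prime w - \frac{2}{n+1}\left(\int_M Q^\prime\right)\log\left(\frac{1}{\Vol(M)}\int_M e^{(n+1)w}\right) . \]
Ho~\cite{Ho2019} and Maalaoui~\cite{Maalaoui2023} treated nonconstant $F$, and Maalaoui and Martino~\cite{MaalaouiMartino2022} studied the associated flow. These works remain in dimension three and keep the positivity assumption on $\oP^\prime$. We know of no earlier general existence theorem for $n\geq2$, for indefinite $\oP^\prime$, or for $\int Q^\prime>\Lambda_n$. Our main result covers all three situations. Here $\bN=\{1,2,\dots\}$.

\begin{thm}
\label{thm:main}
Let $(M^{2n+1},T^{1,0},\theta)$, $n\geq1$, be a compact embeddable pseudo-Einstein manifold with $\ker\oP^\prime=\bR$ and
\begin{equation}
\label{eqn:nonresonance}
\int_M Q^\prime\,\theta\wedge d\theta^n \notin \Lambda_n\bN .
\end{equation}
Then~\eqref{eqn:main} has a solution $w\in\mP$ for every positive $F\in C^\infty(M)$. In particular, $M$ carries a pseudo-Einstein contact form with constant $Q^\prime$-curvature. Moreover, for each $F$ the solutions with $\int w=0$ form a compact subset of $C^\infty(M)$, and their total Leray--Schauder degree is one.
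\end{thm}

The degree is that of the fixed point problem~\eqref{eqn:mean_field} below. Embeddability is automatic when $n\geq2$. Condition~\eqref{eqn:nonresonance} cannot be omitted from the theorem as stated (Remark~\ref{rk:sphere}). The hypotheses are compatible with $\oP^\prime$ being indefinite and $\int Q^\prime$ exceeding $\Lambda_n$ (Remark~\ref{rk:example}).

Below the first excluded value we can also dispense with the assumption on the kernel, which is always finite-dimensional, and decide exactly when a solution exists.

\begin{thm}
\label{thm:kernel}
Let $(M^{2n+1},T^{1,0},\theta)$ be a compact embeddable pseudo-Einstein manifold with $\kappa:=\int Q^\prime<\Lambda_n$, and let $F\in C^\infty(M)$ be positive. If $\kappa\neq0$, then~\eqref{eqn:main} has a solution if and only if
\begin{equation}
\label{eqn:obstruction}
\frac{1}{\kappa}\int_M Q^\prime v < \max_M v \qquad\text{for every nonconstant $v\in\ker\oP^\prime$.}
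\end{equation}
If $\kappa=0$, then it has a solution if and only if $\int Q^\prime v=0$ for every $v\in\ker\oP^\prime$.
\end{thm}

Obstructions of this type in conformal geometry were studied by Gover~\cite{Gover2010}; the content of Theorem~\ref{thm:kernel} is that there are no others. Its proof also extends the minimization statement of Case, Hsiao and Yang to every dimension.

\begin{cor}
\label{cor:minimizer}
Let $(M^{2n+1},T^{1,0},\theta)$ be a compact embeddable pseudo-Einstein manifold with $\oP^\prime\geq0$, $\ker\oP^\prime=\bR$ and $\int Q^\prime<\Lambda_n$. Then $II$ attains its infimum over $\mP$ at a solution of~\eqref{eqn:main} with $F=1$.
\end{cor}

These results leave two cases of the constant $Q^\prime$-curvature problem open: $\int Q^\prime\in\Lambda_n\bN$, and $\int Q^\prime>\Lambda_n$ with $\ker\oP^\prime\neq\bR$.

The conformal arguments do not transfer directly, since $\oP^\prime$ is nonlocal and $\mP$ is not preserved by cutoff functions. We work instead with the Green's function of $\oP^\prime$. Section~\ref{sec:green} describes its singularity. As in~\cite{CHY2019}, this is based on the Szeg\H{o} kernel; closely related kernels are computed by Engli\v{s}~\cite{Englis2008} and, in dimension three, by Maalaoui~\cite{Maalaoui2019}. Section~\ref{sec:quantization} shows that each concentration point carries total curvature exactly $\Lambda_n$. There we combine an estimate of Brezis and Merle~\cite{BrezisMerle1991} with the symmetrization method of Senba and Suzuki~\cite{SenbaSuzuki2001} and Ohtsuka and Suzuki~\cite{OhtsukaSuzuki2003}, which we apply to contact vector fields. No classification of entire solutions is needed.

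Section~\ref{sec:degree} computes the degree. For the mean field equation on surfaces, the degree was introduced by Li~\cite{Li1999} and computed by Chen and Lin~\cite{ChenLin2003} and Malchiodi~\cite{Malchiodi2008}. Their formula gives one when the Euler characteristic vanishes, which suggests the answer here. Our method is different: we add a nonvariational term, built from the Reeb field, which prevents concentration altogether. Section~\ref{sec:subcritical} proves Theorem~\ref{thm:kernel} and Corollary~\ref{cor:minimizer} by minimizing a free energy of the kind familiar from~\cite{CLMP1992,Kiessling1993}.

\section{The Green's function of the $P^\prime$-operator}
\label{sec:green}

From now on $M$ is compact and embeddable, $T$ is the Reeb field of $\theta$, and $N:=2n+2$. Let $d$ be the Carnot--Carath\'eodory distance, scaled so that $d\leq1$. Balls of radius $\varepsilon\leq1$ have volume comparable to $\varepsilon^N$. Therefore
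\begin{equation}
\label{eqn:integrability}
\sup_{y}\int_M d(\cdot,y)^{-a}<\infty \quad\text{for $a<N$}, \qquad \int_M d(\cdot,y)^{-N}=\infty .
\end{equation}
Real operators are extended complex linearly. We write $A\equiv B$ if $A-B$ has a smooth kernel, and we normalize principal symbols so that $\sigma_{-iT}(\theta)=1$.

We first recall Hirachi's definitions~\cite{Hirachi2014}. Locally, $M$ is the boundary of a strictly pseudoconvex region $\{r\geq0\}\subset\bC^{n+1}$. Since $\theta$ is pseudo-Einstein, we can arrange that $\theta=i\partial r\rv_{TM}$, where $r$ is the product of a Fefferman defining function and the exponential of a pluriharmonic function. On $\bC^\ast\times\{r\geq0\}$, with fiber coordinate $z^0$, set
\[ g_{I\bar J}=\partial_I\partial_{\bar J}\bigl(\lv z^0\rv^2r\bigr), \qquad \tDelta=g^{I\bar J}\partial_I\partial_{\bar J} \]
near $\{r=0\}$. If $\widetilde u$ denotes the pluriharmonic extension of $u\in\mP$, then
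\[ P^\prime u = -4\tDelta^{n+1}\bigl(\widetilde u\log\lv z^0\rv^2\bigr), \qquad Q^\prime = 2\tDelta^{n+1}\bigl(\log\lv z^0\rv^2\bigr)^2 , \]
both evaluated at $z^0=1$, $r=0$. In particular, $P^\prime$ is a differential operator on $\mP$. The factors $4$ and $2$ are not in~\cite{Hirachi2014}; with them, \eqref{eqn:transformation} holds and we recover the normalization of~\cite{CaseYang2013,CHY2016} when $n=1$. On the sphere, $r=1-\lv z\rv^2$ gives $Q^\prime=4(n!)^2$ and $\Vol=(2\pi)^{n+1}$.

\begin{lem}
\label{lem:symbol}
There is a differential operator $L$ of order $n+1$ on $M$ such that $\sigma_L(\theta)=4\,n!$ and $P^\prime f=Lf$ for all smooth CR functions $f$.
\end{lem}

\begin{proof}
By a partition of unity, it is enough to work locally. The extension $\widetilde f$ is holomorphic, so $\tDelta(a\widetilde f)=(\tDelta a)\widetilde f+g^{j\bar J}(\partial_{\bar J}a)\partial_j\widetilde f$ for smooth $a$, where $1\leq j\leq n+1$. The derivatives $\partial^\alpha\widetilde f$ are again holomorphic. By induction,
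\[ \tDelta^{n+1}\bigl(\widetilde f\log\lv z^0\rv^2\bigr)=\sum_{\lv\alpha\rv\leq n+1}c_\alpha\partial^\alpha\widetilde f, \qquad \sum_{\lv\alpha\rv=n+1}c_\alpha\zeta^\alpha=W_\zeta^{n+1}\log\lv z^0\rv^2 , \]
where $W_\zeta=g^{j\bar J}\zeta_j\partial_{\bar J}$ for a constant covector $\zeta$.

Fix $x\in M$ and take $\zeta=\partial r(x)$. On $\{r=0\}$ we have $\bar z^0g_{I\bar0}=\lv z^0\rv^2\partial_Ir$. Hence $W_\zeta=(z^0)^{-1}\partial_{\bar0}$ along the fiber over $x$. This field is tangent to the fiber, so its powers can be computed there, and $W_\zeta^{n+1}\log\lv z^0\rv^2=(-1)^nn!$ at $z^0=1$.

Now choose a $(0,1)$-field $\bar\nu$ with $\bar\nu r=1$. The fields $Y_j=\partial_j-(\partial_jr)\bar\nu$ are tangent to $M$, agree with $\partial_j$ on holomorphic functions, and have symbol $i\theta(Y_j)=-\partial_jr$ at $\theta$. Thus $L=-4\sum c_\alpha Y^\alpha$ agrees with $P^\prime$ on CR functions, and $\sigma_L(\theta)=-4(-1)^{n+1}(-1)^nn!=4\,n!$.
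\end{proof}

Let $S$ be the Szeg\H{o} projector and let $\oS$ be its complex conjugate. We need the following two known results.

The first is the theorem of Boutet de Monvel and Sj\"ostrand~\cite{BoutetSjostrand1976}; see also~\cite{Hsiao2010}, and~\cite[Section~1]{HHMS2023} for the constant. The operator $S$ is bounded on each Sobolev space $H^s(M)$, its kernel is smooth off the diagonal, and near any point of the diagonal
\begin{equation}
\label{eqn:szego}
S(x,y)\equiv\int_0^\infty e^{-\eta\phi(x,y)}s(x,y,\eta)\,d\eta, \qquad s\sim\sum_{j\geq0}s_j(x,y)\eta^{n-j} ,
\end{equation}
with $s_0(x,x)=\bigl(n!(2\pi)^{n+1}\bigr)^{-1}$. The phase $\phi$ is smooth and satisfies
\begin{equation}
\label{eqn:phase}
\Real\phi\geq0, \qquad \phi(x,x)=0, \qquad d_x\phi(x,x)=-d_y\phi(x,x)=-i\theta ,
\end{equation}
and the Hessian of $\Real\phi(\cdot,y)$ at $y$ is positive definite on $\ker\theta$. In particular, $S$ and $\oS$ are microlocally supported on the opposite cones $\bR_+\theta$ and $\bR_-\theta$. Thus $\oS LS\equiv SL\oS\equiv0$ for every differential operator $L$.

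The second belongs to the Toeplitz calculus of Boutet de Monvel and Guillemin~\cite{BoutetGuillemin1981}; see also~\cite{Englis2008}. Let $L$ be a differential operator of order $m$ with $\sigma_L(\theta)$ nowhere zero. Then there is a classical pseudodifferential operator $B$ of order $-m$ such that $A=SBS$ satisfies $(SLS)A\equiv A(SLS)\equiv S$. The kernel of $A$ is smooth off the diagonal and has the form~\eqref{eqn:szego}, with amplitude asymptotic to $\sum b_j(x,y)\eta^{n-m-j}$ and $b_0(x,x)=s_0(x,x)/\sigma_L(\theta)$.

The next lemma is due to Hsiao~\cite{Hsiao2015} when $n=1$.

\begin{lem}
\label{lem:tau}
The projection $\tau$ maps $C^\infty(M;\bR)$ onto $\mP$, and $\tau\equiv S+\oS$.
\end{lem}

\begin{proof}
Define $J\colon\ran S\oplus\ran\oS\to L^2$ by $J(f,g)=f+g$. Since $S\oS$ and $\oS S$ are smoothing, $J^\ast J$ is a compact perturbation of the identity. Hence $J$ has closed range $W$ and a bounded right inverse on $W$. Let $\tau_0$ be the orthogonal projection onto $W$, and set $E=S+\oS$ and $R=E-\tau_0=(E-1)\tau_0$. If $\tau_0u=J(f,g)$, then $Ru=\oS Sf+S\oS g$. Thus $R$ maps $L^2$ continuously into $C^\infty$. As $R$ is self-adjoint, it also maps distributions into $L^2$, and so $R^2\equiv0$. Since $R+R^2=E^2-E\equiv0$, we obtain $R\equiv0$.

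Let $\mH$ be the space of smooth CR functions. If $u=J(f,g)$ is smooth, then so is $f=Su-S\oS g$. Hence $\tau_0$ maps smooth functions into $\mH+\overline{\mH}$.

Finally, the local conjugates $v$ of a function $u\in\mP$ are unique up to constants. The map $u\mapsto[dv]\in H^1(M;\bR)$ is therefore well defined, and its kernel is $\Real\mH$. It follows that $\tau-\tau_0$ is the projection onto $(1-\tau_0)(\mP\otimes\bC)$, which is a finite-dimensional subspace of $\mP\otimes\bC$.
\end{proof}

We next record the size of $\phi$. Near a point $p\in M$, choose Darboux coordinates $(z,t)\in\bC^n\times\bR$ centered at $p$ in which $\theta=dt+\Imag(\bar z\cdot dz)$. They need not respect the CR structure. They identify a neighborhood of $p$ with a neighborhood of the identity in the Heisenberg group, with $\theta$ left invariant. Write $x=y\xi$, $\xi=(z,t)$ and $\lV\xi\rV^4=\lv z\rv^4+t^2$, so that $d(x,y)$ is comparable to $\lV\xi\rV$. By~\eqref{eqn:phase} and Taylor's theorem,
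\begin{equation}
\label{eqn:taylor}
\phi(y\xi,y)=-it+q_y(z)+e(y,\xi) .
\end{equation}
Here $q_y$ is a complex-valued quadratic form on $\bR^{2n}$, depending smoothly on $y$, with positive definite real part. The function $e$ is smooth, and its Taylor series in $\xi$ contains only monomials of weight at least three, where $z$ has weight one and $t$ has weight two. Consequently, near the diagonal,
\begin{equation}
\label{eqn:size}
C^{-1}d(x,y)^2\leq\lv\phi(x,y)\rv\leq Cd(x,y)^2 .
\end{equation}

\begin{prop}
\label{prop:green}
The space $\mV:=\ker\oP^\prime\subset\mP$ is finite-dimensional. Let $\Pi$ be the orthogonal projection onto $\mV$. There is a real, formally self-adjoint operator $G\colon C^\infty(M)\to\mP$, bounded from $H^s$ to $H^{s+n+1}$ for all $s$, such that
\[ \oP^\prime G=G\oP^\prime\tau=\tau-\Pi, \qquad G\tau=G, \qquad G\Pi=0 . \]
Its kernel is integrable and smooth off the diagonal. Near any point of the diagonal,
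\begin{equation}
\label{eqn:green}
G=-\frac{2}{\Lambda_n}\Real(a\log\phi)+b ,
\end{equation}
where $a$ and $b$ are smooth and $a(x,x)=1$.
\end{prop}

\begin{proof}
Take $L$ from Lemma~\ref{lem:symbol}, and let $A$ be the parametrix of $SLS$ described above. The operator $\tau-S-\oS$ is smoothing with range in $\mP\otimes\bC$, and so
\[ \tau P^\prime\tau\equiv(S+\oS)\bigl(LS+\overline{LS}\bigr)\equiv SLS+\overline{SLS} . \]
It follows that $A+\overline{A}+1-\tau$ is a two-sided inverse, modulo smoothing operators, of the formally self-adjoint operator $\mathcal{L}=\tau P^\prime\tau+1-\tau$. Hence $\mathcal{L}$ is Fredholm on $C^\infty(M)$, and its null space on distributions consists of smooth functions. This null space is $\mV\otimes\bC$. The partial inverse $\mathcal{L}^{-1}$, which vanishes on $\mV$ and satisfies $\mathcal{L}\mathcal{L}^{-1}=\mathcal{L}^{-1}\mathcal{L}=1-\Pi$, differs from the parametrix by a smoothing operator. Thus $G:=\mathcal{L}^{-1}-(1-\tau)$ satisfies the stated identities and $G\equiv A+\overline{A}$. This also gives the Sobolev estimates.

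The amplitude of $A$ is asymptotic to $\sum b_j\eta^{-1-j}$, where
\[ b_0(x,x)=\frac{1}{4(n!)^2(2\pi)^{n+1}}=\frac{1}{\Lambda_n} . \]
Moreover, $\int_1^\infty e^{-\eta\phi}\eta^{-1-j}\,d\eta$ differs from $-\frac{(-\phi)^j}{j!}\log\phi$ by an entire function of $\phi$. By Borel's lemma, there is a smooth function $a$ such that $a/\Lambda_n$ has the same Taylor series along the diagonal as $\sum b_j(-\phi)^j/j!$. By~\eqref{eqn:size}, the product of $\log\phi$ with a smooth function vanishing to sufficiently high order on the diagonal is of class $C^k$, for any given $k$. Therefore $A\equiv-\Lambda_n^{-1}a\log\phi$, which proves~\eqref{eqn:green}.
\end{proof}

It is convenient to rescale the Green's function. Set
\[ K:=(n+1)\Lambda_nG . \]
This kernel is symmetric and $K1=0$. Recall that a real vector field $X$ is \emph{contact} if its flow preserves $\ker\theta$. For such a field, write $\hX=X_x+X_y$ for the induced field on $M\times M$, and set $K_X:=\hX K$ off the diagonal.

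\begin{prop}
\label{prop:kernel}
The kernel $K$ has the following properties.
\begin{enumerate}
\item[(i)] $K=2N\log(1/d)+O(1)$ and $\lv\nabla_xK\rv\leq Cd^{-2}$, where $\nabla$ is the full gradient of any Riemannian metric.
\item[(ii)] $K_X$ is bounded for every contact vector field $X$.
\item[(iii)] Given $p\in M$ and a neighborhood $U$ of $p$, there is a contact vector field $X$ supported in $U$ such that $X(p)=0$, $\Div X(p)=N$, and $K_X(x,y)\to-2N$ as $(x,y)\to(p,p)$.
\end{enumerate}
\end{prop}

\begin{proof}
Near the diagonal, $K=-N\Real(a\log\phi)+b$ with a new smooth function $b$. Since $a-1=O(d)$, part (i) follows from~\eqref{eqn:size}. Next,
\begin{equation}
\label{eqn:KX}
K_X=-N\Real\Bigl((\hX a)\log\phi+a\frac{\hX\phi}{\phi}\Bigr)+\hX b .
\end{equation}
The field $\hX$ is tangent to the diagonal, where $a$ and $\phi$ are constant. Hence $\hX a$ and $\hX\phi$ vanish there, and in particular $(\hX a)\log\phi\to0$ as $d\to0$. Pulling~\eqref{eqn:phase} back by the flow of $X$ and differentiating, we see that $d_x(\hX\phi)(x,x)$ is $-i$ times the Lie derivative of $\theta$ along $X$. This is a multiple of $\theta$. Therefore $\hX\phi=O(\lv t\rv+\lv z\rv^2)=O(d^2)$, and (ii) follows from~\eqref{eqn:size}.

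For (iii), let $D$ be the generator of the dilations $(z,t)\mapsto(e^sz,e^{2s}t)$ in Darboux coordinates centered at $p$. It is a contact field with divergence $N$. A contact field $X$ is determined locally by the function $\theta(X)$, which can be chosen freely. Cutting off $\theta(D)$ thus gives a contact field $X$ which is supported in $U$ and equals $D$ near $p$. The dilations are group automorphisms, so $\hX=D_y+D_\xi$ near $(p,p)$ in the variables $(y,\xi)$. Since $D$ vanishes at $p$, we deduce from~\eqref{eqn:taylor} that
\[ \hX\phi=2\phi+O\bigl(d(y,p)\lV\xi\rV^2+\lV\xi\rV^3\bigr) . \]
Hence $\hX\phi/\phi\to2$ and $\hX b\to0$ at $(p,p)$. Now apply~\eqref{eqn:KX}.
\end{proof}

Since $N>2$, part (i) and~\eqref{eqn:integrability} show that $K$ is bounded from $L^\infty(M)$ to $C^1(M)$, and that $Kf$ may be differentiated once under the integral sign.

We can now rewrite~\eqref{eqn:main} as an integral equation. Set
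\[ \kappa:=\int_M Q^\prime, \qquad \lambda:=\frac{\kappa}{\Lambda_n}, \qquad h:=Fe^{-(n+1)GQ^\prime}, \qquad f_w:=\frac{Fe^{(n+1)w}}{\int Fe^{(n+1)w}} . \]
Integrating~\eqref{eqn:main} determines $c$, and the equation becomes $\oP^\prime w=\tau(\kappa f_w-Q^\prime)$.

\begin{lem}
\label{lem:reduction}
If $w\in\mP$ solves~\eqref{eqn:main}, then $f=f_w$ satisfies
\begin{equation}
\label{eqn:integral}
f=he^{\lambda Kf+v}, \qquad \int_M f=1, \qquad \Pi(\kappa f-Q^\prime)=0
\end{equation}
for some $v\in\mV$. Conversely, suppose that $f\in L^\infty(M)$ and $v\in\mV$ satisfy~\eqref{eqn:integral}. Then $f$ is smooth, its derivatives are bounded in terms of $\lV f\rV_\infty$ and $\lV v\rV_\infty$, and $w=G(\kappa f-Q^\prime)+v/(n+1)$ solves~\eqref{eqn:main} with $f_w=f$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:green}, $\oP^\prime w=\tau(\kappa f-Q^\prime)$ holds for a smooth function $f$ if and only if $\Pi(\kappa f-Q^\prime)=0$ and $w-G(\kappa f-Q^\prime)\in\mV$. Since $(n+1)\kappa G=\lambda K$ and $\mV$ contains the constants, only the regularity remains to be proved. The function $u=\lambda Kf$ is bounded. If $f\in H^s$ for an integer $s\geq0$, then $u\in H^{s+n+1}\cap L^\infty$. Moser's estimate for compositions then gives $f=he^{u+v}\in H^{s+n+1}$, with a corresponding bound. Induction completes the proof.
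\end{proof}

\section{Concentration and quantization}
\label{sec:quantization}

In this section $\lambda$ is any real number and $h$ is any positive $C^1$ function. We study solutions $u\in C^0(M)$ of
\begin{equation}
\label{eqn:mean_field}
u=\lambda Kf, \qquad f=\frac{he^u}{\int he^u} .
\end{equation}
They satisfy the following identity of Pohozaev type.

\begin{lem}
\label{lem:pohozaev}
If $u$ solves~\eqref{eqn:mean_field} and $X$ is a contact vector field, then
\begin{equation}
\label{eqn:pohozaev}
\int_M\bigl(\Div X+X\log h\bigr)f+\frac{\lambda}{2}\iint_{M\times M}K_X(x,y)f(x)f(y)=0 .
\end{equation}
\end{lem}

\begin{proof}
The function $f$ is of class $C^1$, and $Xf=f\,(X\log h+Xu)$. Hence
\[ 0=\int_M\Div(fX)=\int_M\bigl(\Div X+X\log h\bigr)f+\lambda\iint X_xK(x,y)f(x)f(y) . \]
The double integral converges absolutely. By the symmetry of $K$, it is unchanged when $X_x$ is replaced by $X_y$. Average the two expressions.
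\end{proof}

\begin{prop}
\label{prop:quantization}
Let $(u_j,f_j)$ solve~\eqref{eqn:mean_field} with data $(\lambda_j,h_j)$. Assume that $\lambda_j\to\lambda$, that $\log h_j$ is bounded in $C^1(M)$, and that $\lV u_j\rV_\infty\to\infty$. Then $\lambda=k$ for some $k\in\bN$. Moreover, there are distinct points $p_1,\dots,p_k$ such that, along a subsequence,
\[ f_j\,\theta\wedge d\theta^n\rightharpoonup\frac{1}{k}\sum_{i=1}^k\delta_{p_i} . \]
\end{prop}

\begin{proof}
Set $Z_j=\int h_je^{u_j}$. Since $\int u_j=0$, Jensen's inequality bounds $Z_j$ from below by a positive constant. Thus $f_j\leq Ce^{u_j}$. The kernel $K$ is bounded below, so if $\lambda_j\leq0$, then $u_j\leq C$; this bounds $f_j$ and hence $\lv u_j\rv$. We may therefore assume that $\lambda_j>0$, in which case $u_j\geq-C$. Pass to a subsequence along which $\mu_j:=f_j\,\theta\wedge d\theta^n$ converges weakly to a probability measure $\mu$. The set
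\[ \Sigma:=\bigl\{p\in M\colon\lambda\mu(\{p\})\geq\tfrac12\bigr\} \]
is finite.

\emph{Step 1: $u_j$ is locally uniformly bounded on $M\setminus\Sigma$.} Let $p\notin\Sigma$. Choose $m\in(0,1/2)$ and a ball $B=B_{3\varepsilon}(p)$ such that $\lambda_j\mu_j(B)\leq m$ for large $j$. By Proposition~\ref{prop:kernel}(i), for $x\in B_{2\varepsilon}(p)$,
\[ u_j(x)\leq C+2Nm\int_B\log\frac{1}{d(x,y)}\,\frac{d\mu_j(y)}{\mu_j(B)} . \]
Choose $\gamma>1$ with $2m\gamma<1$. Jensen's inequality gives
\[ e^{\gamma u_j(x)}\leq C\int_B d(x,y)^{-2m\gamma N}\,\frac{d\mu_j(y)}{\mu_j(B)} . \]
By~\eqref{eqn:integrability}, $f_j$ is bounded in $L^\gamma(B_{2\varepsilon}(p))$. H\"older's inequality now bounds $u_j=\lambda_jKf_j$ on $B_\varepsilon(p)$. This proves the claim. In particular, $\Sigma$ is nonempty and $\lambda>0$.

\emph{Step 2: $\mu$ is supported on $\Sigma$.} Let $p\in\Sigma$. The function $\log(1/d)$ is nonnegative and lower semicontinuous, so
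\[ \liminf_{j\to\infty}u_j(x)\geq2N\lambda\int_M\log\frac{1}{d(x,y)}\,d\mu(y)-C\geq N\log\frac{1}{d(x,p)}-C . \]
Fatou's lemma and~\eqref{eqn:integrability} imply that $Z_j\to\infty$. By Step~1, $f_j\to0$ locally uniformly on $M\setminus\Sigma$. Thus $\mu=\sum_{p\in\Sigma}m_p\delta_p$ with $m_p>0$.

\emph{Step 3: $\lambda m_p=1$ for each $p\in\Sigma$.} Take $X$ as in Proposition~\ref{prop:kernel}(iii), vanishing near the other points of $\Sigma$, and let $j\to\infty$ in~\eqref{eqn:pohozaev}. We have $\int\Div X\,d\mu_j\to Nm_p$. Since $\lv X\log h_j\rv\leq C\lv X\rv$ and $X$ vanishes on $\Sigma$, we also have $\int X\log h_j\,d\mu_j\to0$. The function $K_X$ is bounded. It tends to $-2N$ at $(p,p)$ and to zero at every other point of $\Sigma\times\Sigma$. The measures $\mu_j\otimes\mu_j$ give no mass to the diagonal and concentrate on $\Sigma\times\Sigma$, so the double integral tends to $-2Nm_p^2$. Therefore $Nm_p-N\lambda m_p^2=0$, as claimed.

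Since $\sum m_p=1$, the number $\lambda$ is the cardinality of $\Sigma$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:degree}

Fix a positive smooth function $h$, and write $f[u]=he^u/\int he^u$. The map $u\mapsto Kf[u]$ is continuous on $C^0(M)$ and sends bounded sets to bounded subsets of $C^1(M)$, so it is compact. If $\lambda\notin\bN$, then Proposition~\ref{prop:quantization} bounds the solutions of~\eqref{eqn:mean_field}. The Leray--Schauder degree of $u\mapsto u-\lambda Kf[u]$ on large balls of $C^0(M)$ is then well defined.

\begin{prop}
\label{prop:degree}
For every $\lambda_0\in\bR\setminus\bN$, the degree of $u\mapsto u-\lambda_0Kf[u]$ is one.
\end{prop}

\begin{proof}
If $\lambda_0<1$, then Proposition~\ref{prop:quantization} bounds the solutions uniformly for $\lambda$ between $0$ and $\lambda_0$, and the map at $\lambda=0$ is the identity. Assume from now on that $\lambda_0>1$.

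Let $\mM$ be the set of measures $\frac1k\sum_{i=1}^k\delta_{p_i}$ with $1\leq k\leq\lambda_0$ and $p_1,\dots,p_k\in M$. This set is weakly compact. Since $T$ vanishes nowhere, for each $\nu\in\mM$ there is a smooth function $\psi$ with $T\psi=1$ on the support of $\nu$. By compactness, there are finitely many functions $\psi_1,\dots,\psi_\ell\in C^\infty(M)$ such that
\begin{equation}
\label{eqn:psi}
\sum_{i=1}^\ell\left(\int_M T\psi_i\,d\nu\right)^2\geq\frac14 \qquad\text{for all $\nu\in\mM$.}
\end{equation}
For $\lambda\in[0,\lambda_0]$ and $s\geq0$, define compact maps of $C^0(M)$ by
\[ \Phi_{\lambda,s}(u)=\lambda Kf[u]+s\beta[u], \qquad \beta[u]=\sum_{i=1}^\ell\left(\int_M f[u]\,T\psi_i\right)\psi_i . \]
The functions $\beta[u]$ are bounded in $C^1(M)$ independently of $u$. If $u$ is a fixed point of $\Phi_{\lambda,s}$, then $u-s\beta[u]$ solves~\eqref{eqn:mean_field} with the same density $f[u]$ and with $h$ replaced by $he^{s\beta[u]}$. Proposition~\ref{prop:quantization} therefore applies to any unbounded sequence of fixed points along which $s$ is bounded.

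The Reeb field is contact and divergence free. Lemma~\ref{lem:pohozaev} with $X=T$ shows that every fixed point satisfies
\begin{equation}
\label{eqn:drift}
s\sum_{i=1}^\ell\left(\int_M f[u]\,T\psi_i\right)^2\leq\lV T\log h\rV_\infty+\frac{\lambda_0}{2}\lV K_T\rV_\infty=:C_0 .
\end{equation}
The constant $C_0$ does not depend on $s$. Fix $s_0>4C_0$, and move $(\lambda,s)$ along the polygonal path
\[ (0,0)\longrightarrow(0,s_0)\longrightarrow(\lambda_0,s_0)\longrightarrow(\lambda_0,0) . \]
We claim that the fixed points are uniformly bounded along this path.

On the first segment, $u=s\beta[u]$ is bounded. On the second segment, an unbounded sequence of fixed points would have a subsequence whose densities converge weakly to some $\nu\in\mM$. Then~\eqref{eqn:psi} and~\eqref{eqn:drift} would give $s_0/4\leq C_0$, contrary to the choice of $s_0$. On the third segment, the fixed points are bounded because $\lambda_0\notin\bN$. This proves the claim.

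Since $\Phi_{0,0}=0$, homotopy invariance shows that $u\mapsto u-\Phi_{\lambda_0,0}(u)$ has degree one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\lambda$ and $h$ as in Lemma~\ref{lem:reduction}, so that $\lambda\notin\bN$. Since $\mV=\bR$, the last condition in~\eqref{eqn:integral} follows from $\int f=1$. Hence
\[ w=\frac{u}{n+1}-GQ^\prime \]
is a bijection from the solutions of~\eqref{eqn:mean_field} to the solutions of~\eqref{eqn:main} with $\int w=0$. Proposition~\ref{prop:degree} gives existence and the value of the degree. The set of solutions is closed, and it is bounded in $C^0(M)$ by Proposition~\ref{prop:quantization}. By Lemma~\ref{lem:reduction} it is bounded in every $C^k(M)$, and so it is compact in $C^\infty(M)$.
\end{proof}

\begin{remark}
\label{rk:sphere}
On the standard sphere, $\ker\oP^\prime=\bR$, $\lambda=1$, $h=F$, and $K=-N\log\lv1-x\cdot\bar y\rv$; cf.~\cite{BFM2013}. Let $X$ generate the flow $\dot z=e_1-z^1z$ of CR automorphisms. Then $\Div X=-N\Real z^1$ and $K_X=N\Real(x^1+y^1)$. Thus~\eqref{eqn:pohozaev} reduces to the Kazdan--Warner type identity $\int f\,X\log F=0$; compare~\cite{Ho2019}. For $F=2+\Real z^1$ we have $XF=1-\Real(z^1)^2$, which is positive almost everywhere, so~\eqref{eqn:main} has no solution.
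\end{remark}

\begin{remark}
\label{rk:example}
Let $\Gamma$ be a smooth plane sextic, and give $\mathcal{O}(1)\rv_\Gamma$ a Hermitian metric whose curvature form is a K\"ahler form of constant curvature. The dual unit circle bundle $M^3$, with its connection form, is torsion free and has volume $24\pi^2$. Its scalar curvature is $R=\chi(\Gamma)/6=-3$. Hence $\theta$ is pseudo-Einstein, and the formulas of~\cite{CaseYang2013} give $Q^\prime=R^2$ and $\int Q^\prime=\frac{27}{2}\Lambda_1$. The constants and the real parts of holomorphic sections of $\mathcal{O}(j)\rv_\Gamma$, $j\geq1$, span a dense subspace of $\mP$. On the latter functions $P^\prime$ acts by $4j^2+2Rj=2j(2j-3)$. So $\oP^\prime$ is indefinite with kernel $\bR$, and Theorem~\ref{thm:main} solves~\eqref{eqn:main} for every positive $F$.
\end{remark}

\section{Proofs of Theorem~\ref{thm:kernel} and Corollary~\ref{cor:minimizer}}
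\label{sec:subcritical}

We keep the notation of Lemma~\ref{lem:reduction} and assume that $\lambda<1$. When $\kappa\neq0$, define $q(v)=\kappa^{-1}\int Q^\prime v$ for $v\in\mV$, and set
\[ \mC=\left\{f\geq0\colon f\log f\in L^1(M),\ \int_M fv=q(v)\text{ for all $v\in\mV$}\right\} . \]
Since $q(1)=1$, the elements of $\mC$ are probability densities. On $\mC$ we consider the free energy
\[ \mF[f]=\int_M f\log\frac{f}{h}-\frac{\lambda}{2}\int_M f\,Kf . \]

\begin{prop}
\label{prop:free_energy}
Suppose that $\kappa\neq0$, $\lambda<1$, and~\eqref{eqn:obstruction} holds. Then $\mF$ has a minimizer $f$ in $\mC$. This minimizer is bounded and satisfies~\eqref{eqn:integral} for some $v\in\mV$.
\end{prop}

\begin{proof}
\emph{Step 1: for every measurable $\omega$ lying between two positive constants, there is a $v\in\mV$ with $\omega e^v\in\mC$.} The function $\Psi(v)=\log\int\omega e^v-q(v)$ is convex on the finite-dimensional space $\mV/\bR$. For nonconstant $v$, condition~\eqref{eqn:obstruction} gives $\Psi(tv)/t\to\max v-q(v)>0$ as $t\to\infty$. The sublevel sets of $\Psi$ thus contain no rays, and so they are compact. Take a minimizer $v$, normalized by $\int\omega e^v=1$. The equation $d\Psi(v)=0$ says that $\omega e^v\in\mC$. In particular, $\mC$ is nonempty.

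\emph{Step 2: $\mF$ has a minimizer.} For a probability density $f$, Jensen's inequality gives $\int fg\leq\int f\log f+\log\int e^g$. Fix $\sigma$ with $\max\{\lambda,0\}<\sigma<1$, and take $g=\frac{\sigma}{2}K(x,\cdot)$. Then $e^g\leq Cd(x,\cdot)^{-\sigma N}$, so by~\eqref{eqn:integrability},
\begin{equation}
\label{eqn:entropy}
-C\leq Kf(x)\leq\frac{2}{\sigma}\int_M f\log f+C \qquad\text{for all $x\in M$.}
\end{equation}
It follows that
\[ \mF[f]\geq\left(1-\frac{\max\{\lambda,0\}}{\sigma}\right)\int_M f\log f-C . \]
A minimizing sequence $f_j$ therefore has bounded entropy. Hence it is uniformly integrable, and a subsequence converges weakly in $L^1$ to some $f$. The entropy is weakly lower semicontinuous, so $f\in\mC$.

The operator $K$ is compact on $L^1$, being the norm limit of the operators with continuous kernels $\min\{K,k\}$, $k\in\bN$. Thus $Kf_j\to Kf$ in $L^1$. By~\eqref{eqn:entropy}, these functions are also uniformly bounded. Uniform integrability of $f_j$ then gives $\int f_j(Kf_j-Kf)\to0$, and weak convergence gives $\int(f_j-f)Kf\to0$. Hence $f$ minimizes $\mF$.

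\emph{Step 3: the Euler equation.} By~\eqref{eqn:entropy}, $\omega:=he^{\lambda Kf}$ lies between two positive constants. For $g\in\mC$ and $t\in(0,1)$, convexity of the entropy implies that
\[ 0\leq\mF[f+t(g-f)]-\mF[f]\leq t\left(\int_M g\log\frac{g}{\omega}-\int_M f\log\frac{f}{\omega}\right)+O(t^2) . \]
So $f$ minimizes $g\mapsto\int g\log(g/\omega)$ over $\mC$. Take $v$ from Step~1. For $g\in\mC$,
\[ \int_M g\log\frac{g}{\omega}=\int_M g\log\frac{g}{\omega e^v}+q(v)\geq q(v) , \]
with equality exactly when $g=\omega e^v$. Therefore $f=\omega e^v$, which together with $f\in\mC$ is~\eqref{eqn:integral}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
If $\kappa=0$, then~\eqref{eqn:main} is the linear equation $\oP^\prime w=-\tau Q^\prime$. By Proposition~\ref{prop:green}, it is solvable if and only if $\Pi Q^\prime=0$.

Suppose that $\kappa\neq0$. If $w$ is a solution, then $q(v)=\int f_wv$ for all $v\in\mV$. Since $f_w$ is a positive probability density, \eqref{eqn:obstruction} follows. The converse is a consequence of Proposition~\ref{prop:free_energy} and Lemma~\ref{lem:reduction}.
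\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minimizer}]
Take $F=1$. The critical points of $II$ are the solutions of~\eqref{eqn:main}. If $\kappa\leq0$, then $II$ is convex, and so the solution given by Theorem~\ref{thm:main} is a minimizer.

Suppose that $0<\kappa<\Lambda_n$. Given $w\in\mP$, set $g=\kappa f_w-Q^\prime$, so that $\Pi g=0$. We have
\[ \log\int_M e^{(n+1)w}=(n+1)\int_M f_ww-\int_M f_w\log f_w . \]
With $c_1$ and $c_2$ denoting constants independent of $w$, it follows that
\begin{align*}
II[w] & =\int_M w\,P^\prime w-2\int_M gw+\frac{2\kappa}{n+1}\int_M f_w\log f_w+c_1 \\
& =\int_M(w-Gg)\,P^\prime(w-Gg)-\int_M g\,Gg+\frac{2\kappa}{n+1}\int_M f_w\log f_w+c_1 \\
& =\int_M(w-Gg)\,P^\prime(w-Gg)+\frac{2\kappa}{n+1}\mF[f_w]+c_2 .
\end{align*}
The first term in the last line is nonnegative, and it vanishes when $w$ solves~\eqref{eqn:main}. Since $\mV=\bR$, every $f_w$ lies in $\mC$ and~\eqref{eqn:obstruction} is vacuous. Proposition~\ref{prop:free_energy} and Lemma~\ref{lem:reduction} provide a solution $w$ for which $f_w$ minimizes $\mF$. This $w$ minimizes $II$.
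\end{proof}

\end{document}
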